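\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\inner}[2]{\langle#1,#2\rangle}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\eps}{\varepsilon}
\newcommand{\tow}{\rightharpoonup}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Fully inexact Douglas-Rachford methods\\ with a fixed number of inner iterations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The proximal subproblems of the Douglas-Rachford method are often solved by a fixed number of steps of an iterative solver, started from its previous output. We prove that this practice can diverge on convex quadratic problems, for any number of conjugate gradient steps or Gauss-Seidel sweeps. We then show how to repair it for arbitrary maximal monotone operators and arbitrary linearly convergent solvers, with no error test: each solver is started from the linear extrapolation of its last two outputs. With a fixed number of inner iterations the residual then tends to zero. Weak convergence holds with $O(\log\log k)$ inner iterations at step $k$, and in the worst case no warm start needs fewer. With Halpern's anchor, a fixed number of inner iterations gives strong convergence and the optimal $O(1/k)$ residual at the last iterate.
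\end{abstract}

\section{Introduction}
\label{sec:int}

The Douglas-Rachford method~\cite{DR,LM} solves $0\in A(x)+B(x)$, for maximal monotone operators $A$ and $B$ in a Hilbert space, by the iteration
\begin{equation}
\label{eq:dr}
x_k=J_A(z_k),\qquad y_k=J_B(2x_k-z_k),\qquad z_{k+1}=z_k-x_k+y_k,
\end{equation}
where $J_A=(I+A)^{-1}$ and $J_B=(I+B)^{-1}$. A stepsize $\lambda$ is included by replacing $A,B$ with $\lambda A,\lambda B$. The alternating direction method of multipliers (ADMM) is a special case. In large problems the resolvents are computed by inner iterations, and one has to decide when to stop them.

The theory offers two rules. Eckstein and Bertsekas~\cite{EB} require summable errors. Eckstein and Yao~\cite{EY} use a relative error test on one subproblem, and Svaiter~\cite{Sv19} obtained a weakly convergent method with a relative error test on both; see also~\cite{AEGM,ALN}. These tests need points in the graphs of the operators, or of their enlargements, and they leave the length of the inner loop undetermined. Alves, Lorenz and Naldi~\cite[Remark 2.8]{ALN} point to the latter as the obstacle to rates that count inner iterations.

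Implementations often use a third rule: start the solver from its previous output and stop after a few steps, as with the single Gauss-Seidel sweep of the split Bregman method~\cite{GO}. This rule has been justified for a class of symmetric linear iterations by Bredies and Sun~\cite{BS}, and for a primal-dual method under strong convexity by Liu, Xu and Yin~\cite{LXY}.

We determine how much inner work the method needs for general $A$ and $B$. Our only assumption on a solver is that at step $k$ it reduces the distance to the exact resolvent by a factor $\rho_k$. For $m_k$ steps of a linearly convergent solver, $\rho_k=cq^{m_k}$ with $q<1$. The solver may be nonlinear or randomized, it may change with $k$, and it returns nothing but a point. The results are the following.
\begin{enumerate}
\item \emph{The usual warm start fails.} For every $m$, iteration~\eqref{eq:dr} with $m$ warm-started conjugate gradient steps, or $m$ Gauss-Seidel sweeps, can diverge geometrically on a strongly convex quadratic problem. The inner linear system may have condition number arbitrarily close to $1$ (Theorem~\ref{th:cg}).
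\item \emph{Extrapolation repairs it.} Start the solvers from $2x_{k-1}-x_{k-2}$ and $2y_{k-1}-y_{k-2}$, and change nothing else. If $\rho_k=\rho\le1/100$, the residual is $O(k^{-1/2+500\rho^2})$. If $\rho_k\le1/100$ and
\begin{equation}
\label{eq:cond}
\sum_k\rho_k^2/k<\infty,
\end{equation}
the iterates converge weakly (Theorem~\ref{th:I}).
\item \emph{No warm start does better.} For nonincreasing $\rho_k$, condition~\eqref{eq:cond} is necessary for a guarantee of weak convergence, whatever deterministic rule selects the starting points (Theorem~\ref{th:nec}). Thus the threshold for $m_k$ is $\log\log k/(2\log(1/q))$.
\item \emph{With an anchor, constant work gives the optimal rate.} If the update of $z_k$ is anchored as in Halpern's iteration~\cite{Ha}, then $\rho_k\le1/100$ alone gives strong convergence and residual $O(1/k)$ (Theorem~\ref{th:II}). A residual $\epsilon$ therefore costs $O(1/\epsilon)$ inner iterations in total.
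\end{enumerate}

The closest work on the last item concerns Halpern's iteration for one operator. Its rate $O(1/k)$~\cite{Li} is known to persist under absolute errors slightly smaller than $k^{-3/2}$~\cite{AKW,LXTZ}; reaching such a tolerance from a starting error of order one takes about $\log k$ inner iterations. Linear extrapolation is a classical predictor in time stepping. Zhang et al.~\cite{Zh} recently bounded the second differences of an exact Halpern orbit of one resolvent, up to logarithms, and used this predictor in higher-order methods. Splitting raises a further difficulty. The points to be predicted are the two shadow sequences $J_A(z_k)$ and $J_B(2J_A(z_k)-z_k)$, and resolvents are not smooth, so regularity of $\{z_k\}$ does not pass to them. Lemma~\ref{lm:second} overcomes this: the excess in their second differences is bounded by a quantity that the outer iteration dissipates.

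Section~\ref{sec:bd} contains the estimates shared by the two methods, which are analyzed in Sections~\ref{sec:I} and~\ref{sec:II}. Section~\ref{sec:neg} contains the negative results. Appendix~\ref{sec:other} extends the positive results to other splitting methods, and Appendix~\ref{sec:tech} proves a lemma used in Section~\ref{sec:neg}.

\section{Basic definitions and results}
\label{sec:bd}

Throughout, $H$ is a real Hilbert space, $A$ and $B$ are maximal monotone, and $A+B$ has a zero. The reflections $R_A=2J_A-I$ and $R_B=2J_B-I$ are nonexpansive. The \emph{residual} is
\[
F(z)=J_A(z)-J_B(R_A(z))=\tfrac12\bigl(z-R_BR_A(z)\bigr).
\]
If $x=J_A(z)$ and $y=J_B(2x-z)$, then $a=z-x\in A(x)$, $b=2x-z-y\in B(y)$, and $x-y=a+b=F(z)$. The set $Z=F^{-1}(0)$ is nonempty, closed and convex, and $J_A(Z)$ is the solution set. The map $F$ is firmly nonexpansive:
\begin{equation}
\label{eq:fne}
\norm{F(z)-F(z')}^2\le\inner{F(z)-F(z')}{z-z'}.
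\end{equation}

\begin{proposition}[Svaiter]
\label{pr:weak}
If $z_k\tow z$ and $F(z_k)\to0$, then $z\in Z$ and $J_A(z_k)\tow J_A(z)$.
\end{proposition}

\begin{proof}
We use the following case of~\cite[Lemma B.2]{Sv19}, which goes back to~\cite{Sv11}: if $a_k\in A(x_k)$, $b_k\in B(y_k)$, $x_k-y_k\to0$, $a_k+b_k\to0$ and $(x_k,a_k)\tow(x,a)$, then $a\in A(x)$ and $-a\in B(x)$. It shows that every weak cluster point $x$ of the bounded sequence $\{J_A(z_k)\}$ satisfies $z-x\in A(x)$ and $x-z\in B(x)$. Hence $x=J_A(z)=J_B(2x-z)$.
\end{proof}

We write $\Delta u_k=u_k-u_{k-1}$ and $\Delta^2u_k=u_k-2u_{k-1}+u_{k-2}$. For a sequence $\{z_k\}$ in $H$, let
\[
\hat x_k=J_A(z_k),\qquad \hat y_k=J_B(R_A(z_k)),\qquad F_k=F(z_k),\qquad s_k=\inner{\Delta F_k}{\Delta z_k}^{1/2}.
\]
By~\eqref{eq:fne}, $\norm{\Delta F_k}\le s_k\le\norm{\Delta z_k}$. The next lemma is the reason why extrapolation works.

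\begin{lemma}
\label{lm:second}
For any sequence $\{z_k\}$ and $k\ge2$,
\[
\norm{\Delta^2\hat x_k}+\norm{\Delta^2\hat y_k}\le2\norm{\Delta^2z_k}+5(s_k+s_{k-1}).
\]
\end{lemma}

\begin{proof}
Let $u_k=R_A(z_k)$ and $v_k=R_B(u_k)=z_k-2F_k$. Define $\mu\ge\nu\ge0$ by
\[
\mu^2=8(s_k^2+s_{k-1}^2),\qquad \nu^2=8(\norm{\Delta F_k}^2+\norm{\Delta F_{k-1}}^2).
\]
Then $\norm{\Delta^2v_k}\le\norm{\Delta^2z_k}+\nu$. The parallelogram law and the nonexpansiveness of $R_A$ and $R_B$ give
\begin{align*}
\norm{\Delta^2u_k}^2&=2\norm{\Delta u_k}^2+2\norm{\Delta u_{k-1}}^2-\norm{u_k-u_{k-2}}^2\\
&\le2\norm{\Delta z_k}^2+2\norm{\Delta z_{k-1}}^2-\norm{v_k-v_{k-2}}^2\\
&=\norm{\Delta^2v_k}^2+\mu^2-\nu^2.
\end{align*}
The last line uses the parallelogram law for $v$ and the identity $\norm{\Delta z_j}^2-\norm{\Delta v_j}^2=4s_j^2-4\norm{\Delta F_j}^2$. Thus both $\norm{\Delta^2u_k}$ and $\norm{\Delta^2v_k}$ are at most $\norm{\Delta^2z_k}+\mu$. Since $\hat x_k=(z_k+u_k)/2$ and $\hat y_k=(u_k+v_k)/2$, the sum to be estimated is at most $2\norm{\Delta^2z_k}+3\mu/2$, and $3\sqrt2<5$.
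\end{proof}

Both methods compute, for $k\ge2$, points $x_k$ and $y_k$ such that
\begin{equation}
\label{eq:inner}
\begin{aligned}
\norm{x_k-J_A(z_k)}&\le\rho_k\norm{2x_{k-1}-x_{k-2}-J_A(z_k)},\\
\norm{y_k-J_B(2x_k-z_k)}&\le\rho_k\norm{2y_{k-1}-y_{k-2}-J_B(2x_k-z_k)}.
\end{aligned}
\end{equation}
These inequalities are never tested. They hold once a prescribed number of solver steps has been taken from the extrapolated points. For $k=0,1$, the points $x_k,y_k$ are arbitrary. Define
\[
\eps_k=\norm{x_k-J_A(z_k)}+\norm{y_k-J_B(2x_k-z_k)},\qquad e_k=F_k-(x_k-y_k).
\]

\begin{lemma}
\label{lm:err}
We have $\norm{e_k}\le\eps_k$ for all $k$. If~\eqref{eq:inner} holds, then for $k\ge2$
\begin{equation}
\label{eq:key}
\eps_k\le\rho_k\bigl(2\norm{\Delta^2z_k}+5s_k+5s_{k-1}+2\eps_k+6\eps_{k-1}+3\eps_{k-2}\bigr).
\end{equation}
\end{lemma}

\begin{proof}
The map $x\mapsto x-J_B(2x-z)=(z-R_B(2x-z))/2$ is nonexpansive, which gives the first claim. Next, $\norm{J_B(2x_j-z_j)-\hat y_j}\le2\norm{x_j-\hat x_j}\le2\eps_j$, so that $\norm{x_j-\hat x_j}+\norm{y_j-\hat y_j}\le3\eps_j$. Adding the inequalities~\eqref{eq:inner}, we get
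\[
\eps_k\le\rho_k\bigl(\norm{\Delta^2\hat x_k}+\norm{\Delta^2\hat y_k}+2\eps_k+6\eps_{k-1}+3\eps_{k-2}\bigr).
\]
Now apply Lemma~\ref{lm:second}.
\end{proof}

Let $z^*$ be the projection of $z_0$ onto $Z$, and put
\[
d_k=\norm{z_k-z^*},\qquad D=d_0+\eps_0+\eps_1.
\]
In Sections~\ref{sec:bd}--\ref{sec:II}, $C$ denotes an absolute constant which may change from line to line. No constant, including $1/100$, has been optimized.

\begin{lemma}
\label{lm:gain}
Suppose that~\eqref{eq:key} holds with $\rho_k\le1/100$ and that, for some $r_k\ge0$,
\begin{equation}
\label{eq:hyp}
d_{k+1}\le\max\{d_0,d_k+\eps_k\}\quad(k\ge0),\qquad
\norm{\Delta^2z_k}\le s_{k-1}+\eps_{k-1}+\eps_{k-2}+r_k\quad(k\ge2).
\end{equation}
Then $d_k,\eps_k,s_k,\norm{F_k}\le CD$ for $k\le200$. Moreover, there are $t_k\ge0$ with $\eps_k\le\rho_kt_k$ for $k\ge2$ and
\[
\sum_{k=2}^nk^\alpha t_k^2\le250\sum_{k=1}^nk^\alpha s_k^2+CD^2+C\sum_{k=2}^nk^\alpha r_k^2\qquad(\alpha=1,2;\ n\ge2).
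\]
\end{lemma}

\begin{proof}
We have $\norm{F_k}\le d_k$, $s_k\le d_k+d_{k-1}$ and $\norm{\Delta^2z_k}\le d_k+2d_{k-1}+d_{k-2}$. The first claim follows by finite induction from~\eqref{eq:key} and the first part of~\eqref{eq:hyp}. Set
\[
t_k=5s_k+7s_{k-1}+2\eps_k+8\eps_{k-1}+5\eps_{k-2}+2r_k,
\]
so that $\eps_k\le\rho_kt_k$. The terms with $k<200$ are covered by the first claim. For the others, let $|u|^2=\sum_{k=200}^nk^\alpha u_k^2$. Shifting the index by one or two places changes $k^{\alpha/2}$ by a factor less than $1.02$. Therefore
\[
|t|\le1.02\,(12|s|+15|\eps|)+2|r|+CD.
\]
As $|\eps|\le|t|/100$, this yields $|t|\le15|s|+C(|r|+D)$. Finally, use $(15a+b)^2\le250a^2+10b^2$.
\end{proof}

\section{A fully inexact Douglas-Rachford method with extrapolated warm starts}
\label{sec:I}

The first method leaves the outer iteration~\eqref{eq:dr} unchanged.

\medskip
\noindent\fbox{\begin{minipage}{0.97\textwidth}
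\textbf{Algorithm I: Douglas-Rachford with extrapolated warm starts.}
\begin{itemize}
\item[(0)] Take $z_0\in H$ and $0\le\rho_k\le1/100$. For $k=0,1,2,\dots$,
\item[(1)] compute $x_k\approx J_A(z_k)$ and then $y_k\approx J_B(2x_k-z_k)$; for $k\ge2$, start the solvers from $2x_{k-1}-x_{k-2}$ and $2y_{k-1}-y_{k-2}$ and take enough steps to ensure~\eqref{eq:inner};
\item[(2)] set $z_{k+1}=z_k-x_k+y_k$.
\end{itemize}
\end{minipage}}
\medskip

In this section the sequences are those of Algorithm I, and $\Gamma_n=\sum_{k=2}^n\rho_k^2/k$.

\begin{lemma}
\label{lm:I}
For all $n\ge2$,
\[
\norm{F_n}+\eps_n\le\frac{CD\,e^{500\Gamma_n}}{\sqrt n},\qquad
\sum_{k=0}^n\eps_k\le CD\bigl(1+\sqrt{\Gamma_n}\bigr)e^{500\Gamma_n}.
\]
\end{lemma}

\begin{proof}
Since $\Delta z_{k+1}=-F_k+e_k$ and $I-F$ is nonexpansive, \eqref{eq:hyp} holds with $r_k=0$. By~\eqref{eq:fne}, $\norm{z_k-F_k-z^*}^2\le d_k^2-\norm{F_k}^2$. Hence
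\[
d_{k+1}^2\le d_k^2-\norm{F_k}^2+2d_k\eps_k+\eps_k^2.
\]
Also,
\[
\norm{F_{k+1}}^2-\norm{F_k}^2=-2s_{k+1}^2+2\inner{\Delta F_{k+1}}{e_k}+\norm{\Delta F_{k+1}}^2\le-\tfrac12s_{k+1}^2+2\eps_k^2.
\]
Let $V_k=d_k^2+k\norm{F_k}^2$ and take $t_k$ from Lemma~\ref{lm:gain}. For $k\ge2$, the last two inequalities give
\begin{align*}
V_{k+1}-V_k+\tfrac12(k+1)s_{k+1}^2&\le(2k+3)\eps_k^2+2d_k\eps_k\\
&\le4\cdot10^{-4}\,kt_k^2+10^{-3}\,kt_k^2+1000\frac{\rho_k^2}{k}d_k^2.
\end{align*}
Sum these and apply Lemma~\ref{lm:gain} with $\alpha=1$. Since $250\cdot1.4\cdot10^{-3}=0.35$,
\[
V_n+0.15\sum_{k=1}^nks_k^2\le CD^2+1000\sum_{k=2}^{n-1}\frac{\rho_k^2}{k}V_k.
\]
By the discrete Gronwall inequality, the right-hand side is at most $CD^2e^{1000\Gamma_n}$. Using Lemma~\ref{lm:gain} again,
\[
n\norm{F_n}^2+\sum_{k=2}^nkt_k^2\le CD^2e^{1000\Gamma_n}.
\]
This proves the first estimate. The second follows from $\sum_{k=2}^n\rho_kt_k\le\Gamma_n^{1/2}(\sum_{k=2}^nkt_k^2)^{1/2}$.
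\end{proof}

\begin{theorem}
\label{th:I}
Algorithm I has the following properties.
\begin{enumerate}
\item If $\rho_k\le\rho\le1/100$ for all $k$, then $\norm{F(z_k)}+\norm{x_k-y_k}\le CD\,k^{-1/2+500\rho^2}\le CD\,k^{-0.45}$ for $k\ge1$.
\item If $\sum_k\rho_k^2/k<\infty$, then $\norm{F(z_k)}=O(k^{-1/2})$, $\{z_k\}$ converges weakly to some $z\in Z$, and $\{x_k\}$, $\{y_k\}$ converge weakly to the solution $J_A(z)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Item 1 follows from Lemma~\ref{lm:I}, because $\Gamma_n\le\rho^2\log n$. In item 2, the same lemma gives the rate and $\sum_k\eps_k<\infty$. For each $z\in Z$ we have $\norm{z_{k+1}-z}\le\norm{z_k-z}+\eps_k$, so $\norm{z_k-z}$ converges. Weak cluster points of $\{z_k\}$ lie in $Z$ by Proposition~\ref{pr:weak}. Opial's lemma now gives $z_k\tow z\in Z$, and Proposition~\ref{pr:weak} gives $\hat x_k\tow J_A(z)$. Finally, $x_k-\hat x_k\to0$ and $x_k-y_k\to0$.
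\end{proof}

In two common situations the iterates converge even with constant $\rho_k$. The second covers piecewise polyhedral operators in finite dimension~\cite{Ro}, hence linear and convex quadratic programs.

\begin{corollary}
\label{cor:I}
\begin{enumerate}
\item If $\dim H<\infty$ and $Z$ is bounded, then $\dist(z_k,Z)\to0$. In particular, $\{z_k\}$ converges when $Z$ is a singleton.
\item If there is $\kappa$ such that $\dist(z,Z)\le\kappa\norm{F(z)}$ whenever $\norm{F(z)}$ is small enough, then $\{z_k\}$ converges strongly to a point of $Z$.
\end{enumerate}
\end{corollary}

\begin{proof}
Since $F_k\to0$, for item 1 it is enough to show that $\{z_k\}$ is bounded. Otherwise $\norm{z_k}\to\infty$ and $z_k/\norm{z_k}\to u$ along a subsequence. Monotonicity of $F$ then gives $\inner{F(z)}{u}\le0$ for all $z$. By~\eqref{eq:fne}, $F(z^*+tu)=0$ for all $t>0$, a contradiction.

In item 2, Lemma~\ref{lm:I} gives $\dist(z_n,Z)+\eps_n+\eps_{n+1}=O(n^{-0.45})$. The iterates from index $n$ on form a run of Algorithm I, and Lemma~\ref{lm:I} for this run gives $\sum_{k=n}^{2n}\eps_k=O(n^{-0.4}\sqrt{\log n})$. Thus $\sum_k\eps_k<\infty$. For $l\ge n$ we have $\norm{z_l-z_n}\le2\dist(z_n,Z)+\sum_{k\ge n}\eps_k$, so $\{z_k\}$ is a Cauchy sequence.
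\end{proof}

\section{An anchored method with the optimal rate}
\label{sec:II}

Anchoring removes both condition~\eqref{eq:cond} and the loss in the exponent.

\medskip
\noindent\fbox{\begin{minipage}{0.97\textwidth}
\textbf{Algorithm II: anchored Douglas-Rachford with extrapolated warm starts.}
\begin{itemize}
\item[(0)] Take $z_0\in H$ and $0\le\rho_k\le1/100$. For $k=0,1,2,\dots$,
\item[(1)] compute $x_k$ and $y_k$ as in Algorithm I;
\item[(2)] set $z_{k+1}=\dfrac1{k+2}\,z_0+\dfrac{k+1}{k+2}\,(z_k-x_k+y_k)$.
\end{itemize}
\end{minipage}}
\medskip

In this section the sequences are those of Algorithm II. The potential $V_k$ below is a variant of the usual one for Halpern's iteration~\cite{Di,PR}.

\begin{lemma}
\label{lm:II}
For all $n\ge0$,
\[
\Phi_n:=(n+1)^2\norm{F_n}^2+\sum_{k=0}^n(k+1)^2\eps_k^2\le CD^2.
\]
\end{lemma}

\begin{proof}
Let $p_k=z_k-z_0$ and $G_k=(k+1)F_k$. Step (2) can be written in either of the forms
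\begin{equation}
\label{eq:two}
\begin{aligned}
(k+1)\Delta z_{k+1}&=-p_{k+1}-G_k+(k+1)e_k,\\
(k+2)\Delta z_{k+1}&=-p_k-G_k+(k+1)e_k.
\end{aligned}
\end{equation}
Using the second form for $\Delta z_k$ and the first for $\Delta z_{k-1}$, we find
\[
\Delta^2z_k=-\Delta F_{k-1}+\frac{k}{k+1}e_{k-1}-e_{k-2}+\frac{F_{k-1}}{k+1}+\frac{2p_{k-1}}{k^2-1}.
\]
Hence~\eqref{eq:hyp} holds with $r_k=\norm{F_{k-1}}/(k+1)+2\norm{p_{k-1}}/(k^2-1)$; its first part follows from convexity of the norm. That part also gives $\norm{p_k}\le2d_0+\sum_{j<k}\eps_j\le2d_0+2\sqrt{\Phi_k}$. Consequently,
\begin{equation}
\label{eq:rem}
k^2r_k^2+\norm{F_{k-1}}^2\le C(D^2+\Phi_{k-1})/k^2\qquad(k\ge2).
\end{equation}

Define $V_k=\frac12\norm{G_k}^2+\inner{G_k}{p_k}$. Since $\inner{G_k}{z_k-z^*}\ge0$,
\begin{equation}
\label{eq:Vlow}
V_k\ge\tfrac12\norm{G_k}^2-d_0\norm{G_k}\ge\tfrac14\norm{G_k}^2-d_0^2.
\end{equation}
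Take the inner product of the first line of~\eqref{eq:two} with $G_{k+1}$, that of the second with $G_k$, and subtract. The result is
\[
V_{k+1}-V_k=-(k+1)(k+2)s_{k+1}^2+\tfrac12\norm{\Delta G_{k+1}}^2+(k+1)\inner{\Delta G_{k+1}}{e_k}.
\]
The last term is at most $0.1\norm{\Delta G_{k+1}}^2+2.5(k+1)^2\eps_k^2$. Moreover $\Delta G_{k+1}=(k+2)\Delta F_{k+1}+F_k$, so for $k\ge200$
\[
\norm{\Delta G_{k+1}}^2\le\tfrac76(k+1)^2s_{k+1}^2+C\norm{F_k}^2.
\]
With $t_k$ from Lemma~\ref{lm:gain}, we obtain for $k\ge200$
\[
V_{k+1}-V_k\le-0.3(k+1)^2s_{k+1}^2+3\cdot10^{-4}k^2t_k^2+C\norm{F_k}^2.
\]
Sum these inequalities and apply Lemma~\ref{lm:gain} with $\alpha=2$; its first claim bounds the terms with $k\le200$. Since $250\cdot3\cdot10^{-4}<0.1$, we get from~\eqref{eq:rem} and~\eqref{eq:Vlow}
\[
\tfrac14\norm{G_n}^2+0.2\sum_{k=1}^nk^2s_k^2\le CD^2+C\sum_{k=0}^{n-1}\frac{\Phi_k}{(k+1)^2}.
\]
By Lemma~\ref{lm:gain} and~\eqref{eq:rem}, $\sum_{k\le n}(k+1)^2\eps_k^2$ has a bound of the same form, and so does $\Phi_n$. The discrete Gronwall inequality finishes the proof, because $\sum_k(k+1)^{-2}<\infty$.
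\end{proof}

\begin{theorem}
\label{th:II}
The sequences generated by Algorithm II satisfy
\[
\norm{F(z_k)}+\norm{x_k-y_k}\le\frac{CD}{k+1}\qquad(k=0,1,2,\dots).
\]
Moreover, $\{z_k\}$ converges strongly to the projection $z^*$ of $z_0$ onto $Z$, and $\{x_k\}$, $\{y_k\}$ converge strongly to the solution $J_A(z^*)$.
\end{theorem}

\begin{proof}
The estimate follows from Lemma~\ref{lm:II}. Let $\{\bar z_k\}$ be generated from $z_0$ by Algorithm II with exact resolvents. This is Halpern's iteration with coefficients $1/(k+2)$ for the nonexpansive map $I-F$, so $\bar z_k\to z^*$ by Wittmann's theorem~\cite{Wi}. We have
\[
(k+2)\norm{z_{k+1}-\bar z_{k+1}}\le(k+1)\norm{z_k-\bar z_k}+(k+1)\eps_k.
\]
Summing, and using Lemma~\ref{lm:II} and the Cauchy-Schwarz inequality, we get $\norm{z_n-\bar z_n}\le CD/\sqrt{n+1}$. Hence $z_k\to z^*$. The remaining claims follow from $\eps_k\to0$ and the continuity of the resolvents.
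\end{proof}

The order $1/k$ cannot be improved, even if $B=0$, by any deterministic method that makes $k$ exact evaluations of $J_A$~\cite{PR}.

The rate of the inner solver need not be known. If $\rho_k\le1/100$ only for $k\ge k_0$, the proofs apply with $\max\{k_0,200\}$ in place of $200$, and with constants depending on the initial iterations. So any schedule $m_k\to\infty$, however slow, makes Algorithm II converge with every linearly convergent solver.

Randomized solvers are also covered. Let $H$ be separable and suppose that~\eqref{eq:inner} holds in root mean square. The resolvents act pointwise on the Hilbert space $L^2(\Omega;H)$, where they are again resolvents of maximal monotone operators. Theorem~\ref{th:II} in that space gives the rate and the convergence in mean square.

\section{The limits of warm starting}
\label{sec:neg}

We return to the outer iteration~\eqref{eq:dr}. A \emph{starting rule} is a sequence of maps which select a point $x_k^\circ$ from $z_0,\dots,z_k$ and $x_j,y_j$ $(j<k)$. The first result shows that~\eqref{eq:cond} is sharp when the solver is known only through its contraction factor.

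\begin{theorem}
\label{th:nec}
Let $H=\ell^2$, let $\rho_k>0$ be nonincreasing with $\sum_k\rho_k^2/k=\infty$, and fix any starting rule. There are a maximal monotone $A$ with a zero, and sequences which satisfy, for $B=0$,
\[
\norm{x_k-J_A(z_k)}\le\rho_k\norm{x_k^\circ-J_A(z_k)},\qquad y_k=J_B(2x_k-z_k),\qquad z_{k+1}=z_k-x_k+y_k,
\]
and $\norm{z_k}\to\infty$. For the rule $x_k^\circ=x_{k-1}$, the same holds as soon as $\sum_k\rho_k^2=\infty$.
\end{theorem}

\begin{proof}
Since $B=0$, the update is $z_{k+1}=x_k$. Identify $H$ with the real Hilbert space $\ell^2(\C)\times\ell^2\times\R$. By condensation, $\sum_j\rho_{2^j}^2=\infty$, so there is a nonnegative $c\in\ell^2$ with $\sum_j\rho_{2^j}c_j=\infty$. For $j\ge1$ let
\[
\omega_j=2^{-j/2},\qquad\tau_j=e^{-\omega_j^2+i\omega_j},\qquad I_j=\{k:2^{j-1}\le k<2^j\},
\]
and put $w_k=(c_j\tau_j^k)_{j\ge1}$. Then $\re(\tau_j^{-1}-1)\ge\omega_j^2/4$. For integers $h\ge1$ we have $|1-\tau_j^h|\ge0.3\,\omega_j$: consider the imaginary part of $\tau_j^h$ if $h\omega_j\le1$, and its modulus otherwise. As $|\tau_j|^k\ge1/e$ for $k<2^j$, it follows that
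\begin{equation}
\label{eq:sep}
|\tau_j^k-\tau_j^l|\ge\omega_j/10\qquad(k\in I_j,\ l\ne k).
\end{equation}
Let $\delta_k=c_j\omega_j^2/40$ for $k\in I_j$. For distinct $k,l\ge1$, \eqref{eq:sep} gives
\[
-\inner{w_k-w_l}{\Delta w_k-\Delta w_l}=\sum_jc_j^2\re(\tau_j^{-1}-1)|\tau_j^k-\tau_j^l|^2\ge4\max\{\delta_k^2,\delta_l^2\}.
\]
Let $\{f_k\}$ be the standard basis of $\ell^2$, $n_0=0$ and $n_k=\pm\delta_kf_k$. For any choice of signs,
\[
-\inner{n_k-n_l}{\Delta n_k-\Delta n_l}\ge-3\max\{\delta_k^2,\delta_l^2\}.
\]
Thus, with $v_k=(w_k,n_k)$, the set $\{(v_k,-\Delta v_k):k\ge1\}$ is monotone. Let $A_1$ be a maximal monotone extension and $A(v,h)=A_1(v)\times\{0\}$. Since $v_k\to0$, we have $0\in A(0)$. Also $J_A(v_k,h)=(v_{k+1},h)$ for all $h\in\R$.

We now fix the signs and the points $z_k=(v_k,h_k)$ recursively, with $h_0=0$. Once $x_k^\circ$ is known, choose the sign of $n_{k+1}$ opposite to that of the corresponding coordinate of $x_k^\circ$. Then $\norm{x_k^\circ-(v_{k+1},h_k)}\ge\delta_{k+1}$, so $x_k=z_{k+1}=(v_{k+1},h_k+\rho_k\delta_{k+1})$ is admissible. Finally,
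\[
\lim_kh_k=\sum_k\rho_k\delta_{k+1}\ge\frac1{80}\sum_j\rho_{2^j}c_j=\infty.
\]

If $x_k^\circ=x_{k-1}=z_k$, then~\eqref{eq:sep} gives $\norm{x_k^\circ-J_A(z_k)}\ge c_j\omega_j/10$ for $k\in I_j$. So we may take $h_{k+1}=h_k+\rho_kc_j\omega_j/10$. When $\sum_k\rho_k^2=\infty$ we have $\sum_j2^j\rho_{2^j}^2=\infty$, and it suffices to choose $c$ with $\sum_j2^{j/2}\rho_{2^j}c_j=\infty$.
\end{proof}

In that example the errors are adversarial, and the iterates drift along the solution set. With the usual warm start, standard solvers can fail in a stronger way. Consider
\begin{equation}
\label{eq:ls}
\min_{\xi\in\R^n}g(M\xi),
\end{equation}
where $M:\R^n\to H$ is injective and linear. Let $A$ be the normal cone operator of the range of $M$, and $B=\nabla g$. Then $J_A(z)=M\xi$, where
\begin{equation}
\label{eq:normal}
M^\top M\xi=M^\top z.
\end{equation}
Iteration~\eqref{eq:dr} is ADMM for the splitting $y=M\xi$ of~\eqref{eq:ls}. Exchanging $A$ and $B$ exchanges the order of the two ADMM blocks.

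\begin{theorem}
\label{th:cg}
Let $m\ge1$ and $\kappa>1$. Suppose that in~\eqref{eq:dr} the resolvent of $\nabla g$ is exact, while~\eqref{eq:normal} is solved by $m$ conjugate gradient steps started from the previous output. There are a finite-dimensional $H$, a positive definite quadratic form $g$, a map $M$ with $\operatorname{cond}(M^\top M)\le\kappa$, initial data, an integer $N\ge1$ and $\beta>1$ such that
\[
z_{k+N}=\beta^Nz_k\quad\text{for all }k,
\]
and $\{z_k\}$ and $\{x_k-y_k\}$ are unbounded. The same is true for $m$ Gauss-Seidel sweeps, and for either order of the two operators.
\end{theorem}

\begin{proof}
Take $H=\C^n$ as a real space and let $M$ be a real invertible matrix, so that $J_A(z)=\re z$. If the solver starts from $\xi^\circ$ and returns $\xi$, its final error $\re z-M\xi$ depends only on its initial error $u=\re z-M\xi^\circ$. We choose $M$ depending on a small $\eta>0$, with $M\to I$ as $\eta\to0$. We show that the final error has the form $\rho(\eta)\Psi_\eta(u)$, with $\rho$ and $\Psi$ as in Lemma~\ref{lm:tech}.

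\emph{Conjugate gradients.} Let $n=m+1$ and $M^2=G=\operatorname{diag}(1+j\eta)_{j=0}^m$, with $M$ diagonal and positive. The final error is the projection of $u$ onto $\{Gu,\dots,G^mu\}^\perp$. It vanishes if some $u_j=0$. Otherwise this subspace is spanned by
\[
v=(c_j/u_j)_{j=0}^m,\qquad c_j=(-1)^j\binom mj\frac1{1+j\eta},
\]
because the $m$-th difference of a polynomial of degree less than $m$ is zero. The final error is therefore $\rho(\eta)\Psi_\eta(u)$, where
\[
\rho(\eta)=\sum_jc_j=\int_0^1(1-t^\eta)^m\,dt,\qquad\Psi_\eta(u)=v/\norm v^2,
\]
and $\Psi_\eta(u)=0$ if some $u_j=0$. Since $\norm{\Psi_\eta(u)}\le\min_j|u_j/c_j|$, the map $\Psi$ is jointly continuous for $\eta\ge0$. At $\eta=0$ we have $c_0=1$ and $\sum_{j\ge1}c_j=-1$. With these $c_j$, let $\gamma_0(t)=\cos(t+\phi)$ and $\gamma_j(t)=\sqrt m\,|c_j|\cos t$ for $j\ge1$. For almost every $t$,
\[
\inner{\Psi_0(\gamma'(t))}{\gamma(t)}=\frac{\cot t-\cot(t+\phi)}{\sin^{-2}t+\sin^{-2}(t+\phi)}=\sin\phi\,\frac{\sin t\,\sin(t+\phi)}{\sin^2t+\sin^2(t+\phi)}.
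\]
The mean of the last fraction tends to $1/2$ as $\phi\to0$. So for small $\phi<0$, $\gamma$ is a nondegenerate ellipse which satisfies~\eqref{eq:work}.

\emph{Gauss-Seidel.} Let $n=2$ and $M=\left(\begin{smallmatrix}1&\eta\\\eta&1\end{smallmatrix}\right)^{1/2}$. One sweep multiplies the error in $\xi$ by $\left(\begin{smallmatrix}0&-\eta\\0&\eta^2\end{smallmatrix}\right)$. Hence $\rho(\eta)=\eta^{2m-1}$ and $\Psi_\eta=M\left(\begin{smallmatrix}0&-1\\0&\eta\end{smallmatrix}\right)M^{-1}$. For $\gamma(t)=(\cos t,\sin t)$ we get $\inner{\Psi_0(\gamma')}{\gamma}=-\cos^2t$, so~\eqref{eq:work} holds.

In either case take $\eta$ small, and let $W,z_k,e_k$ be given by Lemma~\ref{lm:tech}. The map $R(z)=W\bar z$ is real-linear and self-adjoint, with norm less than $1$. Hence $R=R_B$ for the self-adjoint positive definite map $B=2(I+R)^{-1}-I$. Let $g(z)=\inner{Bz}{z}/2$ and $x_k=\re z_k-e_k$. The second equation of~\eqref{eq:orbit} says that $x_k$ is the output of the solver started from $x_{k-1}$. Since $2x_k-z_k=\bar z_k-2e_k$, the first says that
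\[
z_{k+1}=\tfrac12\bigl(z_k+R_B(2x_k-z_k)\bigr)=z_k-x_k+J_B(2x_k-z_k).
\]
So $\{z_k\}$ is generated by the method from the initial data $z_0,x_{-1}$. It is nonzero and $z_{k+N}=\beta^Nz_k$. Hence it is unbounded, and so is $x_k-y_k=z_k-z_{k+1}$.

For the other order, let the first operator have reflection $z\mapsto\overline{Wz}$, and use the sequence $W^{-1}z_k$. The point to be projected is then $\bar z_k$, so the solver again returns $\re z_k-e_k$. The outer update is $(W^{-1}z_k+z_k-2e_k)/2=W^{-1}z_{k+1}$, as required.
\end{proof}

The contraction factor of the solver in this proof tends to zero with $\eta$. For small $\eta$, therefore, Algorithms I and II converge on the same problem, with the same solver and the same $m$, from all initial data (Corollary~\ref{cor:I} and Theorem~\ref{th:II}).

\appendix

\section{Other splitting methods}
\label{sec:other}

Let $J_1,\dots,J_p$ be firmly nonexpansive maps on Hilbert spaces, and let $L_i,L_{ij},K_i$ be bounded linear maps. Consider the scheme
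\[
w^i(z)=L_iz+\sum_{j<i}L_{ij}\hat x^j(z),\qquad\hat x^i(z)=J_i(w^i(z)),\qquad F(z)=L_0z+\sum_iK_i\hat x^i(z).
\]
Assume that $F$ is firmly nonexpansive, that it has a zero, and that for some $c$ and all $i,z,z'$,
\begin{equation}
\label{eq:q}
q_i(z,z'):=\inner{\delta\hat x^i}{\delta w^i-\delta\hat x^i}\le c\inner{\delta F}{z-z'},
\end{equation}
where $\delta$ denotes the difference of the values at $z$ and $z'$.

For the Chambolle-Pock method~\cite{CP} with linear map $L$ and stepsizes $\tau\sigma\norm L^2<1$, in its natural metric, $\inner{\delta F}{z-z'}=\norm{\delta F}^2+q_1/\tau+q_2/\sigma$. So the assumptions hold. They also hold for the Davis-Yin method~\cite{DY} with a $\beta$-cocoercive term $T$, stepsize $\lambda<4\beta$ and relaxation $\theta=1-\lambda/(4\beta)$. There $J_2=\beta T$, $F=\theta(\hat x^1-\hat x^3)$, and $\inner{\delta F}{z-z'}\ge\norm{\delta F}^2+\theta(q_1+\lambda q_2/\beta+q_3)$.

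In the inexact scheme, $x_k^i$ approximates $J_i(L_iz_k+\sum_{j<i}L_{ij}x_k^j)$ with contraction factor $\rho_k$, starting from $2x_{k-1}^i-x_{k-2}^i$. The vector $L_0z_k+\sum_iK_ix_k^i$ replaces $x_k-y_k$.

\begin{proposition}
There is $K\ge1$, depending only on $p$, $c$ and the norms of the linear maps, with the following property. If $K\rho_k\le1/100$, then the conclusions of Theorems~\ref{th:I} and~\ref{th:II} on $\{z_k\}$ and $\{F(z_k)\}$ hold for this scheme, with $K\rho_k$ in place of $\rho_k$ and with $C$ depending on the same data.
\end{proposition}

\begin{proof}
Let $C$ denote constants depending on these data. Put $u^i=2\hat x^i-w^i$, so that $\norm{\delta u^i}^2=\norm{\delta w^i}^2-4q_i$ and $q_i\ge0$. The parallelogram law and~\eqref{eq:q} give
\begin{align*}
\norm{\Delta^2u_k^i}^2&\le\norm{\Delta^2w_k^i}^2+4q_i(z_k,z_{k-2}),\\
q_i(z_k,z_{k-2})&\le c\bigl(2s_k^2+2s_{k-1}^2-\inner{\Delta^2F_k}{\Delta^2z_k}\bigr).
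\end{align*}
Since $\norm{\Delta^2F_k}\le s_k+s_{k-1}$, induction on $i$ yields $\norm{\Delta^2\hat x_k^i}\le C(\norm{\Delta^2z_k}+s_k+s_{k-1})$.

Let $\eps_k'$ be the sum of the errors of the $p$ solvers at step $k$. The $J_i$ are nonexpansive, so $\norm{x_k^i-\hat x^i(z_k)}\le C\eps_k'$. Thus $\norm{e_k}\le\eps_k$ for a fixed multiple $\eps_k$ of $\eps_k'$. As in Lemma~\ref{lm:err}, we obtain~\eqref{eq:key} with $K\rho_k$ in place of $\rho_k$. The proofs of the claims on $\{z_k\}$ and $\{F(z_k)\}$ use only these two facts, \eqref{eq:fne}, and the weak-strong closedness of the graph of $F$, which follows from~\eqref{eq:fne}.
\end{proof}

\section{A technical lemma}
\label{sec:tech}

The lemma says that errors which do work around an ellipse can overcome the dissipation of a slowly rotating orbit. On $\C^n$ we use the real inner product $\inner uv=\re(v^*u)$.

\begin{lemma}
\label{lm:tech}
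Let $\Psi_\eta(u)\in\R^n$ be jointly continuous in $(\eta,u)\in[0,\eta_0]\times\R^n$ and positively homogeneous of degree one in $u$. Let $\rho(\eta)>0$ tend to $0$ as $\eta\downarrow0$. Suppose that $a\in\C^n$ has linearly independent real and imaginary parts, and that $\gamma(t)=\re(e^{it}a)$ satisfies
\begin{equation}
\label{eq:work}
\frac1{2\pi}\int_0^{2\pi}\inner{\Psi_0(\gamma'(t))}{\gamma(t)}\,dt=-\chi<0.
\end{equation}
Then for every small $\eta>0$ there are an invertible complex matrix $W=W^\top$ with $\norm W<1$, an integer $N\ge1$, $\beta>1$, and sequences $z_k\in\C^n$, $e_k\in\R^n$ $(k\in\mathbb Z)$ such that
\begin{equation}
\label{eq:orbit}
z_{k+1}=\tfrac12\bigl(z_k+W(z_k-2e_k)\bigr),\qquad e_k=\rho(\eta)\Psi_\eta(e_{k-1}+\re\Delta z_k),
\end{equation}
$\beta^{-k}(z_k,e_k)$ is $N$-periodic, and $\{z_k\}$ is not identically zero.
\end{lemma}

\begin{proof}
Write $\rho=\rho(\eta)$, $\omega=2\pi/N$, $\zeta=e^{i\omega}$ and $\beta=1+\omega^2$. We first take $\eta$ small and then $N$ large. The constants $c,C>0$ depend on neither. An $N$-periodic sequence is expanded as $E_k=\sum_{j=0}^{N-1}\hat E_j\zeta^{jk}$, and we put $|E|^2=N^{-1}\sum_{k=0}^{N-1}\norm{E_k}^2=\sum_j\norm{\hat E_j}^2$.

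We look for $z_k=\beta^kY_k$ and $e_k=\omega\beta^kE_k$, with $Y$ and $E$ periodic. Equations~\eqref{eq:orbit} become
\begin{gather}
\bigl((2\beta\zeta^j-1)I-W\bigr)\hat Y_j=-2\omega W\hat E_j\qquad(0\le j<N),\label{eq:four}\\
E_k=\rho\Psi_\eta(Q_k),\qquad Q_k:=\beta^{-1}E_{k-1}+\omega^{-1}\re(Y_k-\beta^{-1}Y_{k-1}).\label{eq:fix}
\end{gather}
Let $v_k=\gamma'(k\omega)$ and $\theta=\chi/(4\norm a)$. Let $\mathcal K$ be the closed ball of real periodic sequences $E$ with $|E-\rho\Psi_0(v)|\le\theta\rho$. For $E\in\mathcal K$ we have $|E|\le C\rho$. Approximating~\eqref{eq:work} by a Riemann sum, we also have, for large $N$,
\begin{equation}
\label{eq:gainE}
\inner{\hat E_1}{a}=\frac1N\sum_{k=0}^{N-1}\inner{E_k}{\gamma(k\omega)}\le-\rho\chi/2.
\end{equation}
To each $E\in\mathcal K$ we associate $W$ and $Y$ which solve~\eqref{eq:four} with $\hat Y_1=a$.

\emph{The matrix $W$.} Put
\[
b=a-2\omega\hat E_1,\qquad\delta=\inner{b-a}{b}/\norm b^2,\qquad h=-i(b-a-\delta b).
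\]
By~\eqref{eq:gainE}, $c\rho\omega\le\delta\le C\rho\omega$. Also $\norm h\le C\rho\omega$, and $b^*h$ is real. The last fact says that $P^\top T$ is symmetric, where $P=[\re b,\im b]$ and $T=[\re h,\im h]$. As $b$ is close to $a$, the matrix $P^+=(P^\top P)^{-1}P^\top$ exists and has norm at most $C$. The real symmetric matrix
\[
S=TP^++(TP^+)^\top-(P^+)^\top P^\top TP^+
\]
satisfies $SP=T$, that is, $Sb=h$, and $\norm S\le C\rho\omega$. Define
\[
W=(2\beta\zeta-1)\bigl((1-\delta)I-iS\bigr).
\]
This matrix is symmetric and invertible. It satisfies $Wb=(2\beta\zeta-1)a$, which is~\eqref{eq:four} for $j=1$. Since $|2\beta\zeta-1|^2\le1+C\omega^2$,
\[
\norm W^2\le(1+C\omega^2)\bigl((1-\delta)^2+\norm S^2\bigr)\le1-c\rho\omega+C\omega^2<1
\]
when $\omega$ is small compared with $\rho$.

\emph{The other frequencies.} For $j\ne1$ we have $|\zeta^j-\zeta|\ge|\zeta-1|\ge\omega/2$. The matrix on the left of~\eqref{eq:four} differs from $2\beta(\zeta^j-\zeta)I$ by at most $C\rho\omega$ in norm. So for small $\rho$, \eqref{eq:four} has a unique solution, and
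\[
\norm{\hat Y_j}\le2\omega\norm{\hat E_j}/|\zeta^j-\zeta|.
\]
For these $j$ we have $|1-\beta^{-1}\zeta^{-j}|\le3|\zeta^j-\zeta|$, while $\omega^{-1}(1-\beta^{-1}\zeta^{-1})=i+O(\omega)$. Parseval's identity now gives
\[
|Q-v|\le7|E|+C\omega\le C(\rho+\omega).
\]

\emph{The fixed point.} The map $\Psi$ is uniformly continuous on compact sets and grows at most linearly in $u$. Hence, for all small $\eta$,
\[
\norm{\Psi_\eta(q)-\Psi_0(u)}\le\theta/2+C\norm{q-u}\qquad(q\in\R^n,\ \norm u\le\norm a).
\]
Thus $|\Psi_\eta(Q)-\Psi_0(v)|\le\theta$ when $\rho$ and $\omega$ are small. So $E\mapsto\rho\Psi_\eta(Q)$ is a continuous map of $\mathcal K$ into itself. By Brouwer's theorem it has a fixed point. This point, with its $W$ and $Y$, solves~\eqref{eq:four} and~\eqref{eq:fix}, and $Y\ne0$ because $\hat Y_1=a$.
\end{proof}

\end{document}
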